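# Staggered order in antiferromagnetic CP$^{N-1}$ models: a threshold at $N=2d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the existence of an ordered phase in the antiferromagnetic CP$^{N-1}$ model on $\mathbb Z^d$, $d\ge3$. We prove that staggered long-range order is present at low temperature for every $N<2d$. For $N>2d$ the order parameter vanishes as $T\to0$, and the zero-temperature staggered susceptibility is exactly $(N-1)/(N-2d)$. For large $N$ there is no transition at any temperature. In three dimensions, the order parameter assumed in the Landau-Ginzburg-Wilson analysis of these models is therefore nonzero at low temperature for $N=3,4,5$, and identically zero for large $N$. The proof rests on an infrared bound that holds, in a suitable Gibbs state, for any isotropic nearest-neighbor interaction.

## I. Introduction

Antiferromagnetic CP$^{N-1}$ (ACP$^{N-1}$) models describe complex unit vectors $z_x\in\mathbb C^N$, each defined up to a phase, that tend to be orthogonal on neighboring sites. On $\mathbb Z^d$ the Hamiltonian is

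$$H=\sum_{\langle xy\rangle}|z_x^\dagger z_y|^2=\sum_{\langle xy\rangle}{\rm Tr}\,P_xP_y,\qquad P_x=z_xz_x^\dagger. \tag{1}$$

For $N=2$ this is the Heisenberg model. For $N\ge3$ the ground states have an extensive number of zero modes, so that any order must be selected by entropy.

Delfino, Pelissetto and Vicari [1] analyzed the three-dimensional model through a Landau-Ginzburg-Wilson (LGW) theory for the staggered average of $P_x$. For $N=3$ they predicted an O(8) transition, confirmed it numerically, and supported their order parameter by counting ground states. For $N\ge4$ they took low-temperature staggered order as a working hypothesis, and found no stable fixed point. Later simulations gave evidence of a continuous transition for $N=4$ [2], and theories with this type of order parameter have been explored with the conformal bootstrap [3]. We know of no proof of an ordered phase for any $N\ge3$.

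The usual proof of continuous symmetry breaking [4], which covers ferromagnetic nematic models [5], needs reflection positivity in planes that cut bonds. Its recent extension by Han [6] also needs a positive-definite Boltzmann weight, a property that Eq. (1) lacks. For the discrete analogue, the Potts antiferromagnet, entropic order is known in high dimension [7], and disorder is known for many states [8].

In this paper we show that the low-temperature behavior changes at $N=2d$. A heuristic constraint count, in the spirit of Ref. [9], explains this value. A generic ground state obeys $2d$ complex constraints per pair of sites. Placing the even spins in a subspace and the odd spins in its orthogonal complement costs only $N$. Each constraint reduces the statistical weight by a factor $T$.

Some of our tools have precedents. The spectral inequality of Sec. III A is a variant of one in Ref. [4], and coordinate and diagonal reflections were combined in momentum space in Ref. [10]. Qiu [11] recently used both families of planes to prove rotational invariance for several ferromagnets. There the required states are obtained model by model, in part by means of auxiliary couplings. Section III B gives a construction that applies to every nearest-neighbor model. The matchings of Sec. IV A were suggested by those used in Ref. [12] for varieties of orthogonal representations of graphs.

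Section II states the results. In Sec. III we derive the infrared bound. Sections IV and V treat $N<2d$ and $N>2d$, and Sec. VI contains our conclusions. One technical step is given in the appendix.

## II. Order parameter and main results

Let $\beta=1/T$, and let $\mathcal G_\beta$ be the set of translation-invariant Gibbs states. With $p_x=(-1)^{x_1+\dots+x_d}$ and $\Lambda_\ell$ a cube of even side $\ell$, we define

$$B_\ell=\ell^{-d}\sum_{x\in\Lambda_\ell}p_xP_x,\qquad B=\lim_{\ell\to\infty}B_\ell,\qquad m(\beta)^2=\sup_{\mu\in\mathcal G_\beta}\langle{\rm Tr}\,B^2\rangle_\mu. \tag{2}$$

The limit exists by the ergodic theorem, and $B$ is the order parameter of Ref. [1].

We use the following standard facts [13].

- The entropy per site $s(\mu)\le0$, relative to independent uniform spins, is upper semicontinuous.
- $\mathcal G_\beta$ is the set of maximizers of $s-\beta\mathcal E$, where $\mathcal E$ is the energy per site. The maximum is the pressure $\Phi(\beta)$. Limits of periodic states belong to $\mathcal G_\beta$. All this remains true if a summable pair interaction is added.
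- The ergodic components of $\mu\in\mathcal G_\beta$ under even translations are Gibbs states.

In each such component $B=\frac12(\langle P_{\rm even}\rangle-\langle P_{\rm odd}\rangle)$. Thus $m>0$ implies that both U($N$) and the translation by one site are spontaneously broken.

For $d\ge3$ we prove the following.

**(A)** If $2\le N\le2d-1$, then $m=0$ for small $\beta$, while

$$\liminf_{\beta\to\infty}m(\beta)^2\ge 1/N. \tag{3}$$

**(B)** If $N\ge2d+1$, then $m(\beta)\to0$ as $\beta\to\infty$. Moreover, on a periodic cube of even side $L>2N/(N-2d)$,

$$\lim_{\beta\to\infty}L^d\langle{\rm Tr}\,B_L^2\rangle=\frac{N-1}{N-2d}. \tag{4}$$

**(C)** There is $N_0(d)$ such that, for $N\ge N_0(d)$, the pressure is real analytic and $m=0$ for all $\beta\ge0$.

Below, $C$ denotes positive constants that depend only on $N$ and $d$.

## III. Infrared bound for general nearest-neighbor models

In this section the spin space is any compact metric space with a probability measure. The interaction is any continuous symmetric function of two neighboring spins, the same on all bonds. Let $\psi_x$ be a continuous vector-valued function of the spin at $x$, possibly multiplied by $p_x$. In a translation-invariant state,

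$$G(x)=\langle\psi_0\cdot\psi_x\rangle=\int e^{ik\cdot x}\sigma(dk),\qquad\sigma\ge0.$$

Let $\mathcal N=\{e_i,\ e_i\pm e_j\ (i<j)\}$ be the normals of the lattice mirrors, and set

$$w_n(k)=\sin^2\frac{k\cdot n}{|n|^2},\qquad \omega(k)=\sum_{n\in\mathcal N}w_n(k).$$

The function $\omega$ vanishes only at $0$ and $(\pi,\dots,\pi)$, and it does so quadratically. We prove:

**(D)** For every $\beta$ there is $\mu\in\mathcal G_\beta$ such that, as measures,

$$\omega(k)\,\sigma(dk)\le C_d\Big(\int\omega\,d\sigma\Big)\,dk, \tag{5}$$

where $C_d$ depends only on $d$.

### A. A single mirror

Fix $n\in\mathcal N$ and use integer coordinates $(t,x_\perp)$ with $t=n\cdot x$. For $n=e_i$, $x_\perp$ lists the other coordinates. For $n=e_i\pm e_j$, it lists $x_i\mp x_j$ and the remaining coordinates. The mirror $\theta$ is $t\to-t$, and it preserves $p_x$. We call the conjugate momenta $(a,q)$, so that $w_n=\sin^2a$.

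In the diagonal case the sites form a sublattice of index two in these coordinates. We extend $G$ by zero to the other points. This lifts $\sigma$ symmetrically to a double cover of the Brillouin zone.

We call $G$ *$n$-positive* if it is $\theta$-invariant and the matrix $G(t+t',x_\perp-x'_\perp)$, with $t,t'\ge0$, is positive semidefinite. Extension by zero preserves this property, because the added points are a transverse translate of the original ones.

Suppose that $G$ is $n$-positive, and let $c(q)$ be the squared modulus of a trigonometric polynomial. The sequence $\int c(q)e^{iat}d\sigma$ is bounded and even in $t$, and its Hankel matrix is positive semidefinite. By Hamburger's theorem it is a positive mixture of the sequences $\lambda^{|t|}$ with $|\lambda|\le1$.

The $a$-marginal of $c\,\sigma$ is therefore a mixture of atoms at $a=0,\pi$ and of Poisson kernels

$$\Pi_\lambda(a)=\frac{1-\lambda^2}{(\lambda-\cos a)^2+\sin^2a}.$$

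We have $\sin^2a\,\Pi_\lambda(a)\le1-\lambda^2$, and the average of the left-hand side over $a$ is $(1-\lambda^2)/2$. Take a continuous $\varphi\ge0$ on $[-1,1]$, and let $\bar\varphi$ be the average of $\varphi(\cos a)$. Then

$$\int c(q)\,g_0(\cos a)\,d\sigma\ge0,\qquad g_0(u)=(1-u^2)\,[2\bar\varphi-\varphi(u)]. \tag{6}$$

By approximation, Eq. (6) holds for all continuous $c\ge0$.

Let $A_n$ average a measure over the translations $k\to k+\tau n$, $0\le\tau<2\pi$. If $\sigma$ is even in $a$ and in $q$, the inequalities (6) with even $c$ are together equivalent to

$$w_n\sigma\le2A_n(w_n\sigma). \tag{7}$$

### B. One state for all mirrors

Coordinate and diagonal mirrors require different periodic boundary conditions, and these might select different Gibbs states. We now construct a single state that obeys Eq. (7) for every $n$.

Write $(J,G)=\sum_xJ(x)G(x)=\int\widetilde J\,d\sigma$. We call a real, even, summable kernel $J(t,x_\perp)$ *$n$-admissible* if, for every $q$,

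$$\widetilde J(a,q)=\int\frac{\rho(v,q)\,dv}{|v-\cos a|}, \tag{8}$$

where $\rho(\cdot,q)\ge0$ is bounded and has compact support in $|v|>1$. In Appendix A we show:

$(*)$ If $J$ is $n$-admissible, some maximizer of $(J,G_\mu)$ over $\mathcal G_\beta$ has an $n$-positive two-point function.

We first find a kernel that is admissible for every $n$. Consider

$$f(k)=\Big(\sum_i\cos k_i\Big)^2+\sum_{i<j}\cos k_i\cos k_j.$$

For each $n$ and $q$, this is a quadratic polynomial $f(u,q)$ in $u=\cos a$, with bounded coefficients and leading coefficient at least one. This is clear for $n=e_i$. For $n=e_i\pm e_j$ it follows from

$$\cos k_i+\cos k_j=2u\cos q_1,\qquad \cos k_i\cos k_j=u^2-\sin^2q_1.$$

Fix $f_0>\max_kf$. We can then choose an interval $I=[v_0,v_0+1]$ with $v_0>1$, and a number $f_1$, such that $f_0<f(v,q)<f_1$ for all $v\in I$, all $q$ and all $n$. Define

$$\widetilde J(k)=\log\frac{f_1-f(k)}{f_0-f(k)}.$$

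This function is smooth and has the full lattice symmetry. Each polynomial $f_i-f(u,q)$ has one root above $1$ and one below $-1$. Factorizing both gives Eq. (8), with $\rho$ the indicator function of $\{v:f_0<f(v,q)<f_1\}$. Thus $J$ is admissible for every $n$, and $\rho=1$ on $I$.

Let $\mu$ maximize $(J,G_\mu)$ over $\mathcal G_\beta$. After averaging over the point group, we may assume that $\mu$ is invariant under it.

Now fix $n$, a function $g_0$ as in Eq. (6), and an even trigonometric polynomial $c\ge0$. The functions

$$g(u)=\int_I\frac{\kappa(v)\,dv}{v-u},\qquad\kappa\ \text{real and bounded},$$

are dense in $C[-1,1]$. Indeed, a measure that annihilates them has a Cauchy transform that vanishes on $I$, and is therefore zero. Given $\epsilon>0$, choose such a $g$ with $g_0\le g\le g_0+\epsilon$, and set $\widetilde K=c(q)g(\cos a)$.

Since $\rho=1$ on $I$, the kernel $J-\delta K$ is $n$-admissible for small $\delta>0$. Let $\mu'$ be the maximizer that $(*)$ provides for this kernel. Equation (6) gives $(K,G_{\mu'})\ge0$. Hence

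$$(J-\delta K,G_\mu)\le(J-\delta K,G_{\mu'})\le(J,G_{\mu'})\le(J,G_\mu),$$

so that $(K,G_\mu)\ge0$. Letting $\epsilon\to0$, we find that $\mu$ itself satisfies Eq. (6). It therefore satisfies Eq. (7) for every $n$.

### C. Combining the mirrors

The vectors $\pm\alpha_n=\pm2n/|n|^2$ form the irreducible root system of type C, and $w_n=\sin^2(k\cdot\alpha_n/2)$.

Let $U\ne\mathbb R^d$ be a subspace spanned by roots, possibly $\{0\}$. Let $\mathcal L$ be the lattice generated by the roots outside $U$. We claim that $\mathcal L$ contains every root. If a root $\alpha\in U$ is not orthogonal to some root $\alpha'\notin U$, then one of $\alpha\pm\alpha'$ is a root outside $U$, and so $\alpha\in\mathcal L$. The roots not in $\mathcal L$ are thus orthogonal to $\mathcal L$, and by irreducibility there are none.

Since $|\sin(x+y)|\le|\sin x|+|\sin y|$, it follows that $\omega\le C\sum_{n\notin U}w_n$, with $C$ depending only on $d$.

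Let $A_U$ be the average over the subtorus of momenta determined by $U$. Using Eq. (7), we obtain

$$A_U(\omega\sigma)\le C\sum_{n\notin U}A_U(w_n\sigma)\le2C\sum_{n\notin U}A_{U+\mathbb Rn}(\omega\sigma).$$

Each application raises $\dim U$ by one. Starting from $U=\{0\}$, after $d$ steps we reach the average over the whole Brillouin zone. This proves (D).

We apply (D) to the model (1) with $\psi_x=p_xP_x$, for which $G(0)=1$ and $\sigma(\{0\})=\langle{\rm Tr}B^2\rangle$. We have

$$\langle{\rm Tr}B_\ell^2\rangle=\int\chi_\ell\,d\sigma,\qquad\chi_\ell(k)=\Big|\ell^{-d}\sum_{x\in\Lambda_\ell}e^{ik\cdot x}\Big|^2,$$

and $\chi_\ell(\pi,\dots,\pi)=0$. Hence

$$m(\beta)^2\ge\inf_{\mu\in\mathcal G_\beta}\langle{\rm Tr}B_\ell^2\rangle_\mu-\epsilon_\ell,\qquad\epsilon_\ell=C\int\frac{\chi_\ell(k)}{\omega(k)}\,dk. \tag{9}$$

The error $\epsilon_\ell$ does not depend on $\beta$. For $d\ge3$ the function $1/\omega$ is integrable, so $\epsilon_\ell\to0$ by dominated convergence. To prove Eq. (3), it is therefore enough to establish order in each fixed cube as $T\to0$.

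## IV. Low-temperature order for $N<2d$

### A. A determinant inequality

This subsection holds for all $N$. We take $\beta\ge1$. For a site $y$ define

$$M_y=\sum_{x\sim y}P_x,\qquad W_y=\int dz\,e^{-\beta z^\dagger M_yz},\qquad D_y=\det(1+\beta M_y),$$

where $dz$ is the uniform probability measure.

If $\zeta\in\mathbb C^N$ is a standard complex Gaussian vector, then $D_y^{-1}=\mathbb E\,e^{-\beta\zeta^\dagger M_y\zeta}$. Restricting to $|\zeta|\le1$ gives $W_y\le C/D_y$.

Let $\mu\in\mathcal G_\beta$, and let $s_{\rm e}$ be the entropy per even site of its marginal on the even sublattice. Integrating out the odd spins, we find

$$2\Phi=s_{\rm e}+\langle\log W_y\rangle\le s_{\rm e}-\langle\log D_y\rangle+C. \tag{10}$$

In a large cube, let $X$ be the set of even sites, and $Y$ the set of odd sites whose neighbors all lie in $X$. Let $\eta$ be a complex $Y\times X$ matrix supported on the bonds. Then

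$$\det(1+\beta\eta\eta^\dagger)\ge\prod_{y\in Y}\prod_{x\sim y}(1+\beta|\eta_{yx}|^2)^{1/(2d)}. \tag{11}$$

To prove this, we use the Cauchy-Binet formula, by which the determinant is the sum of the squared moduli of all minors of $\sqrt\beta\,\eta$. Fix one of the $2d$ unit vectors $e$, and keep only the minors with rows $S\subset Y$ and columns $S+e$. The entry $\eta_{y,y'+e}$ vanishes unless $y'=y$ or $y'\cdot e<y\cdot e$. These minors are therefore triangular, and they contribute $\prod_y(1+\beta|\eta_{y,y+e}|^2)$. The geometric mean over $e$ gives Eq. (11).

We now let the $\eta_{yx}$ be independent standard complex Gaussians. Let $F_y>0$ be a phase-invariant function of the vectors $\zeta_{y+e}\in\mathbb C^N$ that does not increase when one of them is lengthened. Suppose that, for some weights $u_e\ge0$,

$$F_y\le C\,\mathbb E_\eta\Big[\prod_eu_e(\eta_{y,y+e})\;e^{-\beta|\sum_e\eta_{y,y+e}\zeta_{y+e}|^2}\Big]. \tag{12}$$

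We claim that, with $\eta_0$ a single standard complex Gaussian,

$$s_{\rm e}+\langle\log F_y\rangle\le C+\sum_e\log\mathbb E\big[u_e(\eta_0)(1+\beta|\eta_0|^2)^{-N/(2d)}\big]. \tag{13}$$

By the Gibbs inequality, the entropy in $X$ plus $\sum_{y\in Y}\langle\log F_y\rangle$ is at most $\log\int\prod_Xdz_x\prod_YF_y$. By monotonicity, replacing the unit vectors by standard Gaussian vectors costs at most a factor $C^{|X|}$. After inserting Eq. (12), the Gaussian integral over $\zeta$ gives $\det(1+\beta\eta\eta^\dagger)^{-N}$. Equation (11) then factorizes the integral over $\eta$. Dividing by $|Y|$ and enlarging the cube, we obtain Eq. (13).

### B. Conditional law of a spin

From now on $N\le2d-1$. We first bound the pressure from below. Restrict the even spins to $|z^1|^2\ge1-T$ and the odd spins to $|z^1|^2\le T$. These sets have measure $T^{N-1}$ and at least $T$, and each bond then has energy at most $4T$. Thus $2\Phi\ge-N\log\beta-C$, and Eq. (10) gives

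$$s_{\rm e}-\langle\log D_y\rangle\ge-N\log\beta-C. \tag{14}$$

For odd $y$, let $x=y+e_1$. This is the last neighbor of $y$ in lexicographic order. Define

$$M'_y=M_y-P_x,\qquad D'_y=\det(1+\beta M_y'),\qquad\xi=z_x^\dagger(T+M_y')^{-1}z_x,$$

so that $D_y=D'_y(1+\xi)$. The same definitions apply to vectors of any length.

Set $b=1/(4d)$. Take $u_{e_1}=|\eta|^{-2b}$, and $u_e=1$ for the other directions. In Eq. (12), the integral over the other $2d-1$ variables gives $e^{-\xi|\eta_{yx}|^2}/D'_y$. The full expectation is then $\Gamma(1-b)F_y$, with

$$F_y=(1+\xi)^bD_y^{-1}=D_y^{\,b-1}(D'_y)^{-b}.$$

This function has the required monotonicity.

Since $b+N/(2d)<1$, each expectation in Eq. (13) is at most $C\beta^{-N/(2d)}$. The right-hand side of Eq. (13) is thus at most $-N\log\beta+C$. Comparison with Eq. (14) yields

$$\langle\log(1+\xi)\rangle\le C. \tag{15}$$

Let $\nu_T(\cdot|M'_y)$ be the law of the line spanned by a complex Gaussian vector with covariance $T+M'_y$. Its density with respect to $dz_x$ is $\beta^N\xi^{-N}/D'_y$.

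Let $Z$ be any finite set of even sites that precede $x$ and include the other neighbors of $y$. We write KL for relative entropy and $\mu_Z$ for the marginal on $Z$. The chain rule in lexicographic order gives

$${\rm KL}(\mu_{Z\cup x}\,\|\,\mu_Z\otimes dz)\le-s_{\rm e}.$$

Using Eqs. (14) and (15) and $D'_y\le D_y$, we obtain

$${\rm KL}(\mu_{Z\cup x}\,\|\,\mu_Z\otimes\nu_T)\le-s_{\rm e}-N\log\beta+\langle\log D'_y\rangle+N\langle\log\xi\rangle\le C. \tag{16}$$

This bound is uniform in the temperature.

### C. Structure of the zero-temperature limit

Let $\mu^0$ be any weak limit of states in $\mathcal G_\beta$ as $\beta\to\infty$. Since $\beta\mathcal E\le-\Phi=O(\log\beta)$, neighboring spins are orthogonal almost surely in $\mu^0$. Let $V_y$ be the range of $M_y$. It is orthogonal to $z_y$, so

$$\dim V_y\le N-1\le r,\qquad r\equiv2d-2.$$

The law $\nu_T(\cdot|M')$ is weakly continuous in $(T,M')$ down to $T=0$, because $M'\ne0$. Relative entropy is jointly lower semicontinuous. Hence Eq. (16) holds for $\mu^0$ and $\nu_0$.

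It follows that, given the spins in $Z$, the spin $z_{y+e_1}$ lies in the range of $M'_y$ and has an absolutely continuous law on the lines of that range. In particular, $V_y$ equals the range of $M'_y$ almost surely.

We now show that $V_y$ is the same for all odd $y$. Fix $y$. Let $x^0=y-e_1$, and let $x^1,\dots,x^r$ be the sites $y\pm e_i$, $i\ge2$, in lexicographic order. The spins at $x^0,\dots,x^r$ span $V_y$.

Set $V^j=V_{x^j-e_1}$ for $j\ge1$. Each $V^j$ contains $z_{x^0}$. The matrices $M'_{x^j-e_1}$, and hence the spaces $V^j$, are determined by a finite set of even spins whose first coordinate is smaller than that of $y$. We condition on these spins and apply the property above to $x^1,\dots,x^r$ in turn. The joint law of $z_{x^1},\dots,z_{x^r}$ is then absolutely continuous on the product of the projective spaces of the $V^j$.

The rank fails to be maximal only on a proper algebraic subset of this product. Almost surely, therefore, $\dim V_y$ is the largest dimension that can be spanned by $z_{x^0}$ and one vector from each $V^j$.

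Rado's theorem [14] states that the largest dimension spanned by one vector from each of $r$ subspaces $E^j$ is

$$\min_{S\subset\{1,\dots,r\}}\Big(\dim\sum_{j\in S}E^j+r-|S|\Big).$$

Applying it in the quotient by $z_{x^0}$, we get

$$\dim V_y=\min_S\,(d_S+r-|S|),\qquad d_S=\dim\sum_{j\in S}V^j,\quad d_\emptyset=1.$$

Since $\dim V_y\le r$, a minimizing set $S$ is nonempty. For this set,

$$\sum_{j=1}^r\dim V^j\le|S|\,d_S+(r-|S|)\,r\le r\,(d_S+r-|S|)=r\dim V_y. \tag{17}$$

By translation invariance, the two ends of Eq. (17) have the same expectation. Both inequalities are thus equalities almost surely. The second forces $|S|=r$. The first then forces all the $V^j$ to coincide, with dimension $\dim V_y$. This common space contains $V_y$, so it equals $V_y$.

We conclude that $V_y=V_{y-e_1\pm e_i}$ for all $i\ge2$. These displacements generate the even sublattice. Hence, almost surely in $\mu^0$, **there is a single subspace $V$ that contains every even spin and is orthogonal to every odd spin.**

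### D. Long-range order

In such a configuration $B_\ell=(\rho_{\rm e}-\rho_{\rm o})/2$, where $\rho_{\rm e}$ and $\rho_{\rm o}$ are positive matrices of unit trace supported on $V$ and $V^\perp$. Therefore

$${\rm Tr}B_\ell^2\ge\frac14\Big(\frac1{\dim V}+\frac1{N-\dim V}\Big)\ge\frac1N.$$

This holds in every limit state $\mu^0$. By compactness, Eq. (9) gives $\liminf_{\beta\to\infty}m^2\ge1/N-\epsilon_\ell$ for every even $\ell$. Letting $\ell\to\infty$ proves Eq. (3). The vanishing of $m$ at small $\beta$ is shown in Sec. V C.

## V. Absence of order for $N>2d$

### A. The low-temperature limit

Let $N\ge2d+1$. The matrix $M_y$ has rank at most $2d$. Restricting the projection of $z$ on its range to squared length at most $T$ gives $W_y\ge\beta^{-2d}/C$. Thus $2\Phi\ge-2d\log\beta-C$.

Let $\Gamma_y$ be the Gram matrix of the $2d$ neighbors of $y$, and let $\gamma$ be its smallest eigenvalue. In Eq. (12) we take $u_e=(1+\beta|\eta|^2)^b$ for all $e$, again with $b=1/(4d)$.

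The exponential in Eq. (12) produces a factor $D_y^{-1}$ and a Gaussian law whose largest variance is $(1+\beta\gamma)^{-1}$. Moreover, $\prod_eu_e\ge(\beta\sum_e|\eta_{y,y+e}|^2)^b$. Equation (12) therefore holds with

$$F_y=D_y^{-1}(T+\gamma)^{-b}.$$

This function is monotone, because $\gamma$ is the $2d$-th largest eigenvalue of $M_y$.

Since $N/(2d)-b>1$, each expectation in Eq. (13) is at most $C/\beta$. Combining Eqs. (10) and (13) with the lower bound on $\Phi$, we find

$$\langle-\log(T+\gamma)\rangle\le C.$$

As $\gamma\le1$, it follows that $\beta\gamma\to\infty$ in probability, uniformly over $\mathcal G_\beta$.

Let $\rho_y$ be the conditional mean of $P_y$ given its neighbors. It commutes with $M_y$. Let $\kappa_1,\dots,\kappa_{2d}$ be the largest eigenvalues of $\beta M_y$. The corresponding components $v_i$ of $z_y$ have a density proportional to

$$(1-|v|^2)^{N-2d-1}\,\mathbf 1_{|v|<1}\;e^{-\sum_i\kappa_i|v_i|^2}.$$

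The prefactor is nonincreasing in each $|v_i|$, so

$$0\le\kappa_i\langle|v_i|^2\rangle\le1. \tag{18}$$

Rescaling $v_i$ shows that $\kappa_i\langle|v_i|^2\rangle\to1$ as $\min_i\kappa_i=\beta\gamma\to\infty$. In the same limit, the other $N-2d$ eigenvalues of $\rho_y$ tend to $1/(N-2d)$. Hence the matrix

$$R_y=\beta M_y\rho_y+(N-2d)\rho_y-1$$

is bounded and tends to zero in probability. By translation invariance, the same is true at even sites.

Consider now an ergodic component, an even site $x$ and an odd site $y$. The Hermitian matrices $\langle M_x\rho_x\rangle=\sum_e\langle P_{x+e}P_x\rangle$ and $\langle M_y\rho_y\rangle$ are adjoints of each other, so they are equal. Therefore

$$2(N-2d)B=\langle R_x\rangle-\langle R_y\rangle.$$

Averaging over the components gives $m(\beta)\to0$.

### B. Exact susceptibility at zero temperature

On a periodic cube, the minors used for Eq. (11) are triangular once the rows in two consecutive layers are omitted. Averaging over the position of these layers multiplies the exponent in Eq. (11) by $1-2/L$.

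For $L>2N/(N-2d)$ we have $N(1-2/L)>2d$. The Gaussian computation of Sec. IV A then shows that $\int\prod dz_x\prod_y\beta^{2d}/D_y$ is bounded in $\beta$. By monotone convergence, $\prod_y1/\det\Gamma_y$ is integrable over the even spins.

As $\beta\to\infty$, the measure $\beta^{2d}e^{-\beta z^\dagger M_yz}dz$ tends to ${\rm const}/\det\Gamma_y$ times the uniform measure on the lines of $\ker M_y$. Its mass is at most $C/\det\Gamma_y$. By dominated convergence, the Gibbs measure has a limit $\langle\cdot\rangle_0$.

Let $h$ be Hermitian and traceless. In the partition function we change variables according to

$$z_x\to j_x^{-1/2}e^{p_xh/2}z_x,\qquad j_x=z_x^\dagger e^{p_xh}z_x.$$

The Jacobian is $\prod_xj_x^{-N}$, and the energy of the bond $\langle xy\rangle$ is divided by $j_xj_y$. In the limit just described, each bond therefore contributes a factor $j_xj_y$. This gives the identity

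$$\Big\langle\prod_xj_x^{-(N-2d)}\Big\rangle_0=1. \tag{19}$$

At second order in $h$ it reads

$$(N-2d)\Big\langle\Big(\sum_xp_x{\rm Tr}\,hP_x\Big)^2\Big\rangle_0=\sum_x\big\langle{\rm Tr}\,h^2P_x-({\rm Tr}\,hP_x)^2\big\rangle_0.$$

We sum over an orthonormal basis of matrices $h$. Each site contributes $(N-1/N)-(1-1/N)=N-1$ to the right-hand side. This proves Eq. (4) and completes (B).

### C. Large values of $N$

The weight $W_y$ depends only on $\beta$ and on the eigenvalues $\gamma_i$ of $\Gamma_y$. Equation (18) says that $-\partial\log W_y/\partial\log\gamma_i\in[0,1]$. Let $W^0$ be the value of $W_y$ for orthonormal neighbors, and write $W_y=W^0(1+\phi_y)$. For every $\beta\ge0$,

$$|\phi_y|\le\prod_i\max(\gamma_i,\gamma_i^{-1})-1\le\frac{(2d)^{4d}}{\det\Gamma_y}. \tag{20}$$

For independent uniform spins, $\Gamma_y$ tends to the identity in probability as $N\to\infty$. Its determinant is a product of independent Beta$(N-j,j)$ variables, $1\le j<2d$, so each of its negative moments stays bounded. Hence the norm $\|\phi_y\|_{2d}$ in $L^{2d}$ tends to zero as $N\to\infty$, uniformly in $\beta$.

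We expand the average of $\prod_y(1+\phi_y)$ over the even spins. The result is a polymer gas, in which two odd sites are connected if they share a neighbor. Each even spin occurs in $2d$ factors, so Finner's generalized Hölder inequality [15] gives

$$\Big|\int\prod dz_x\prod_{y\in S}\phi_y\Big|\le\|\phi_y\|_{2d}^{|S|}.$$

The Kotecký-Preiss criterion [16] then holds once this norm is below a constant that depends only on $d$. This is the case for all $\beta$ if $N\ge N_0(d)$. It is also the case for any $N$ if $\beta$ is small, on taking $W^0=1$.

Now give $\beta$ a small complex increment, and add a small complex field $\sum_xp_x{\rm Tr}\,hP_x$. We share the field term of each even site equally among its neighbors. Each factor $1+\phi_y$ is multiplied by a function uniformly close to one, so the expansion still converges. The pressure is therefore analytic in $\beta$ and $h$ near $h=0$.

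Every Gibbs state invariant under even translations is tangent to the pressure [13]. The derivative with respect to $h$ vanishes at $h=0$ by symmetry. Hence $B=0$ in every ergodic component. This proves (C) and completes (A).

## VI. Conclusions

We have determined whether staggered order survives as $T\to0$ in the ACP$^{N-1}$ model for every $d\ge3$ and every $N\ne2d$.

On the cubic lattice, the models with $N=3$, $4$ and $5$ have a low-temperature phase that breaks both U($N$) and translation invariance. This proves the existence of the ordered phase underlying the O(8) transition of Ref. [1], and it proves the working hypothesis of that paper for $N=4$ and $5$. For $N\ge7$ the order parameter tends to zero with the temperature, and the ground-state susceptibility is $(N-1)/(N-6)$. For large $N$ the hypothesis is false: there is no transition at all, not even a first-order one.

The bound (D) is not specific to this model. For example, the analogue of Eq. (9) gives a magnetized low-temperature Gibbs state, in $d\ge3$, for unit vectors with any continuous symmetric nearest-neighbor potential whose minima are exactly the parallel pairs.

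Several questions remain open. The marginal case $N=6$ is not decided. For $7\le N<N_0$ we have not excluded order at positive temperature, and we have not estimated $N_0$. The ordered state is obtained variationally, and we have not shown that it is the limit of periodic states. Finally, our arguments do not identify the unbroken subgroup or the universality class of the transition, so the disagreement between the LGW prediction and the simulations for $N=4$ [2] is not resolved.

## Appendix A: Reflection-positive maximizers

We prove $(*)$, following the treatment of long-range interactions in Ref. [17].

Consider the torus on which $t$ and all components of $x_\perp$ have period $2L$. The mirror fixes the planes $t=0$ and $t=L$ pointwise. A bond changes $t$ by at most one, so no bond joins the two open halves. Let $J^L$ be the periodization of $J$. For $\epsilon>0$, we multiply the Boltzmann weight by

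$$\exp\Big[\epsilon\sum_{x,x'}J^L(x-x')\,\psi_x\cdot\psi_{x'}\Big].$$

The function $1/|v-\cos a|$ is a positive multiple of $\Pi_\lambda(a)$, where $\lambda+1/\lambda=2v$ and $|\lambda|<1$. At each transverse momentum, $J$ is therefore a positive mixture of the sequences $\lambda^{|t|}$. After periodization, such a sequence couples the layers $t$ and $-t'$, with $0<t,t'<L$, through

$$\frac{\lambda^t\lambda^{t'}+\lambda^{L-t}\lambda^{L-t'}}{1-\lambda^{2L}}.$$

This matrix is positive semidefinite. The part of the exponent that couples the two halves thus has the form $\sum_iO_i\,\theta O_i$, with real observables $O_i$ in one half. Expanding its exponential at fixed spins on the two planes shows that the measure is reflection positive.

Any limit $\mu_\epsilon$ of these measures as $L\to\infty$ has an $n$-positive two-point function. It is a translation-invariant Gibbs state of the perturbed interaction, so it maximizes $s-\beta\mathcal E+\epsilon(J,G)$. For every $\mu\in\mathcal G_\beta$, therefore,

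$$s(\mu_\epsilon)-\beta\mathcal E(\mu_\epsilon)+\epsilon(J,G_{\mu_\epsilon})\ge\Phi+\epsilon(J,G_\mu).$$

Since $s-\beta\mathcal E\le\Phi$, this implies $(J,G_{\mu_\epsilon})\ge(J,G_\mu)$. It also implies $s(\mu_\epsilon)-\beta\mathcal E(\mu_\epsilon)\to\Phi$ as $\epsilon\to0$.

By upper semicontinuity, any limit point of $\mu_\epsilon$ belongs to $\mathcal G_\beta$. It maximizes $(J,G)$ there, and its two-point function is $n$-positive.
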